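\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\title[Excision for sums of $C^{*}$-algebras]{Excision for sums of $C^{*}$-algebras, in K-theory and E-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\As}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
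\newtheorem{rmk}[defn]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A $*$-homomorphism between two pairs of $C^{*}$-algebras, $B' \subseteq B$ and $A' \subseteq A$, induces an isomorphism of relative K-groups whenever it induces a bijection between the vector spaces $B/B'$ and $A/A'$. This proves a conjecture of Putnam, without the closed range hypothesis which the conjecture retains. For separable algebras, we show that the mapping cones are even equivalent in E-theory. In particular, there is a Mayer--Vietoris sequence for any $C^{*}$-algebra which is the sum of two $C^{*}$-subalgebras. The result for E-theory rests on a structure theorem for sums of two von Neumann algebras.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the hypotheses needed for excision in the K-theory of $C^{*}$-algebras. An inclusion $A' \subseteq A$ has relative groups $K_{i}(A';A)$, $i=0,1$, which measure its failure to be an isomorphism on K-theory. An excision theorem asserts that two pairs with the same `complement' have the same relative groups, so that a difficult pair may be traded for an easy one. If $A'$ is an ideal, the complement is the $C^{*}$-algebra $A/A'$ and excision is classical. In general $A/A'$ is only a vector space. We will show that this is enough: any map of pairs which is bijective on these quotients is an isomorphism on relative K-theory.

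The most general earlier result of this kind that we know is due to Putnam \cite{Put:main}, extending \cite{Put:exc}; see \cite{Ha,Liu} for later uses. He considers $C^{*}$-algebras $A, B$ on a Hilbert space with $AB \subseteq A$, and a bounded $*$-derivation $\delta$ on the $C^{*}$-algebra $A+B$ with $\delta(B) \subseteq \delta(A)$. From these he defines a map
\[
\alpha : K_{*}(\ker(\delta) \cap B; B) \rightarrow K_{*}(\ker(\delta) \cap A; A).
\]
Theorem 3.4 of \cite{Put:main} states that $\alpha$ is an isomorphism if $A$ has a dense $*$-subalgebra satisfying two conditions. The first, C1, is an estimate for the distance to $\ker(\delta)$. The second, C2, asks that its elements be obtained by cutting down elements of $B$, with the same derivatives, by local units. These imply that $\delta(A) = \delta(B)$ and that this space is closed, and Putnam conjectured that those two properties suffice. We prove that the equality alone does (Corollary \ref{3:30}).

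Our theorem can also be read as a Mayer--Vietoris sequence for a $C^{*}$-algebra $C$ which is the linear sum of $C^{*}$-subalgebras $B$ and $D$. This is standard when one of them is an ideal. Oyono-Oyono and Yu \cite{OY} and Willett \cite{Wil} have obtained controlled or partial exactness for subalgebras which behave approximately like ideals. Their subalgebras need not span $C$, so their results do not follow from ours. On the other hand, we assume nothing resembling an ideal structure. For separable algebras, we also obtain excision in the E-theory of Connes and Higson \cite{CH}, and hence for every stable, homotopy invariant, half-exact functor. The statement is false in KK-theory, and it is false if the sum is merely dense.

A simple example shows the two ideas in the proof. Let $X$ be a finite set with two partitions, let $C = C(X)$, and let $B$ and $D$ consist of the functions which are constant on the classes of the first and second partition, respectively. Form a graph whose vertices are the classes, with each point of $X$ serving as an edge between the two classes containing it. Then $C = B + D$ exactly when this graph is a forest. One consequence is that every unitary in $C$ is the product of a unitary in $B$ and a unitary in $D$. A version of this holds for all $C^{*}$-algebras and gives a short proof of excision in K-theory.

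A second consequence is that the graph can be dismantled by pruning leaves. Algebraically, we divide by an ideal of $C$ lying in $B$, then by an ideal lying in the image of $D$, and so on. If that were always possible, excision in E-theory would follow from the classical case. However, if $X$ is the Cantor set and $B = C[0,1]$ is included by binary expansion, then the points which are alone in their classes form a set with empty interior, and $B$ contains no non-zero ideal of $C(X)$. We will show that the pruning can always be done in the bidual, in a bounded number of steps (Theorem \ref{5:10}). This is a noncommutative counterpart of the `lightning bolt' criteria for sums of two function algebras \cite{MO,St}. We then use convexity to carry enough of this structure back from the bidual.

Here is the plan. Section 2 contains definitions and a reduction. The main theorem and its consequences are stated in section 3, and the K-theory part is proved in section 4. Section 5 is devoted to von Neumann algebras, and section 6 to the proof for E-theory.

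\section{Relative K-theory and decompositions}

The mapping cone of a $*$-homomorphism $\varphi : A' \rightarrow A$ is
\[
\Cone(\varphi) = \{ (a,f) \in A' \oplus C_{0}((0,1],A) \mid f(1) = \varphi(a) \}.
\]
When $\varphi$ is an inclusion, we put $K_{i}(A';A) = K_{i}(\Cone(\varphi))$. By Theorem 2.1 of \cite{Ha}, these groups are naturally isomorphic to those of Karoubi used in \cite{Put:main}.

We call $\varphi$ a \emph{K-equivalence} if it is an isomorphism on K-theory and, for separable algebras, an \emph{E-equivalence} if it is invertible in E-theory. In either theory, $\varphi$ is an equivalence exactly when its cone is equivalent to zero, and the five lemma applies to maps of extensions. The inclusion of a full corner is a K-equivalence. Our general reference is \cite{Bl}. We write $\widetilde{A}$ for the unitization, $SA$ for the suspension and
\[
\As A = C_{b}([1,\infty),A)/C_{0}([1,\infty),A),
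\]
which contains $A$ as the constant functions.

\begin{defn}
\label{2:10}
A commutative square of $C^{*}$-algebras and $*$-homomorphisms
\[
\begin{CD}
N @>{\iota}>> B \\
@VVV @VV{\beta}V \\
D @>{\gamma}>> C
\end{CD}
\]
is \emph{exact} if $0 \rightarrow N \rightarrow B \oplus D \xrightarrow{\beta - \gamma} C \rightarrow 0$ is an exact sequence of vector spaces. The induced map $\Cone(\iota) \rightarrow \Cone(\gamma)$ is its \emph{excision map}.
\end{defn}

Let $\Cyl(B,C,D)$ be the algebra of triples $(b,f,d)$, where $f$ is a continuous path in $C$ from $\beta(b)$ to $\gamma(d)$. The map $\Cyl(B,B,N) \rightarrow \Cyl(B,C,D)$ is a map between extensions with quotient $B$, and on the ideals it is the excision map. Also, $N \rightarrow \Cyl(B,B,N)$ is a homotopy equivalence. So the excision map is an equivalence, in either theory, if and only if $N \rightarrow \Cyl(B,C,D)$ is.

\begin{defn}
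\label{2:20}
A \emph{decomposition} is a $C^{*}$-algebra $C$ with $C^{*}$-subalgebras $B, D$ such that $C = B+D$. We always write $N = B \cap D$. It is \emph{unital} if $N$ contains a unit for $C$. It has \emph{constant} $K$ if the unit ball of $C$ lies in the closure of
\[
\{ b + d \mid b \in B,\ d \in D,\ \Vert b \Vert, \Vert d \Vert \leq K \}.
\]
\end{defn}

The four algebras of a decomposition form an exact square. By the open mapping theorem, every decomposition has a constant. Conversely, if two $C^{*}$-subalgebras satisfy the displayed condition, a geometric series writes any $x$ in $C$ as $b+d$ with $\Vert b \Vert, \Vert d \Vert \leq 2K\Vert x \Vert$. Applying this to a difference, we get $\dist(b,N) \leq 2K \Vert b-d \Vert$ for all $b \in B$, $d \in D$. By the Hahn--Banach theorem, having constant $K$ is equivalent to
\begin{equation}
\label{dual}
\Vert \mu \Vert \leq K \left( \Vert \mu|_{B} \Vert + \Vert \mu|_{D} \Vert \right), \qquad \mu \in C^{*}.
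\end{equation}

\begin{lemma}
\label{2:30}
Let $C = B+D$ be a decomposition with constant $K$.
\begin{enumerate}
\item Applying $M_{k}$, unitization, $S$, $\As$ or the bidual to each of $N, B, D, C$ gives the four algebras of a decomposition. In the last three cases it has constant $K$.
\item Any separable subset of $C$ lies in a separable $C^{*}$-subalgebra $C_{0}$ for which $C_{0} = (B \cap C_{0}) + (D \cap C_{0})$ has constant $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Matrices and unitizations are immediate. For $S$ and $\As$, approximate by piecewise linear functions and decompose at the nodes. The estimate for $\dist(b,N)$ gives $\As B \cap \As D = \As N$. For biduals, use the exactness of the bidual functor on Banach spaces and the weak* compactness of balls. For the second part, adjoin approximating pairs $b, d$ for a dense sequence in the unit ball, and repeat this countably many times.
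\end{proof}

The next result lets us concentrate on decompositions of a special kind.

\begin{lemma}
\label{2:40}
For any exact square, there is a decomposition $\hat{C} = \hat{B} + \hat{D}$ in which $\hat{B}, \hat{C}, \hat{D}$ are contractible and $\hat{B} \cap \hat{D}$ is the cone of the excision map. It is separable if the square is.
\end{lemma}

\begin{proof}
Let
\[
\hat{C} = C_{0}((0,1],B) \oplus C_{0}((0,1],D) \oplus C_{0}((0,1]^{2},C).
\]
Let $\hat{B}$ consist of those $(b,d,f)$ with $f(1,t) = \beta(b(t))$ for all $t$, and $\hat{D}$ of those with $f(s,1) = \gamma(d(s))$ for all $s$. The homotopy $(b(rt), d(rs), f(s,rt))$, $0 \leq r \leq 1$, contracts $\hat{B}$ and $\hat{C}$, and $\hat{D}$ is treated symmetrically. For an element of $\hat{B} \cap \hat{D}$, the pair $(b(1),d(1))$ comes from a unique element of $N$. This identifies the intersection with the cone of the excision map.

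Given $(b,d,f)$ in $\hat{C}$, put $u(t) = f(1,t) - \beta(b(t))$ and write $u(1) = \gamma(d_{0}) - \beta(b_{0})$. Then $(tb_{0},\ sd_{0},\ s u(t) + st\beta(b_{0}))$ is in $\hat{D}$ and differs from $(b,d,f)$ by an element of $\hat{B}$.
\end{proof}

\section{Excision: the main result}

\begin{thm}
\label{3:10}
The excision map of an exact square of $C^{*}$-algebras is a K-equivalence. If the algebras are separable, it is an E-equivalence.
\end{thm}

We postpone the proof and give three consequences.

\begin{cor}
\label{3:20}
Let $B' \subseteq B$ and $A' \subseteq A$ be $C^{*}$-subalgebras and let $\varphi : B \rightarrow A$ be a $*$-homomorphism with $\varphi(B') \subseteq A'$. If the induced linear map $B/B' \rightarrow A/A'$ is bijective, then
\[
\varphi_{*} : K_{i}(B';B) \rightarrow K_{i}(A';A), \qquad i = 0,1,
\]
is an isomorphism. If $A$ and $B$ are separable, the map between the cones of the two inclusions is an E-equivalence.
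\end{cor}

\begin{proof}
The hypothesis says precisely that $B', B, A', A$ form an exact square.
\end{proof}

In Putnam's setting, let $i$ and $j$ be the inclusions of $A$ and $B$ in $A+B$. They induce maps into $K_{*}(\ker(\delta);A+B)$, and by definition $\alpha = i_{*}^{-1} \circ j_{*}$ (Theorem 3.2 of \cite{Put:main}).

\begin{cor}
\label{3:30}
Let $A, B$ be $C^{*}$-algebras on a Hilbert space with $AB \subseteq A$, and let $\delta$ be a bounded $*$-derivation on $A+B$. If $\delta(A) = \delta(B)$, then $\alpha$ is an isomorphism. If $A$ and $B$ are also separable, it is induced by an invertible element of E-theory.
\end{cor}

\begin{proof}
The kernel of $\delta$ is a $C^{*}$-subalgebra. The map $\delta$ identifies the three quotient spaces with $\delta(A)$, $\delta(B)$ and $\delta(A) + \delta(B)$, which coincide. So Corollary \ref{3:20} applies to both $i$ and $j$.
\end{proof}

\begin{cor}
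\label{3:40}
If a $C^{*}$-algebra $C$ is the sum of $C^{*}$-subalgebras $B$ and $D$, there is a natural exact sequence
\[
\begin{CD}
K_{0}(B \cap D) @>>> K_{0}(B) \oplus K_{0}(D) @>>> K_{0}(C) \\
@AAA @. @VVV \\
K_{1}(C) @<<< K_{1}(B) \oplus K_{1}(D) @<<< K_{1}(B \cap D).
\end{CD}
\]
If $C$ is separable, there are such sequences in both variables of E-theory.
\end{cor}

\begin{proof}
Use the extension $0 \rightarrow SC \rightarrow \Cyl(B,C,D) \rightarrow B \oplus D \rightarrow 0$.
\end{proof}

The equality in Corollary \ref{3:30} cannot be weakened to density.

\begin{ex}
Let $A = C(\mathbb{T})$ act on $L^{2}(\mathbb{T})$, let $U$ be the unitary given by $z \mapsto \bar{z}$, and put $\delta(a) = i[a,U]$. Let $\lambda \in \mathbb{T}$ have infinite order and let $B \subseteq A$ be the functions invariant under $z \mapsto \lambda \bar{z}$. As $z^{k} + z^{-k} \in \ker(\delta)$ and $z^{k} + \lambda^{k}z^{-k} \in B$, the space $B + \ker(\delta)$ is dense in $A$, and $\delta(B)$ is dense in $\delta(A)$. Both $B$ and $\ker(\delta)$ are isomorphic to $C[0,1]$, and they intersect in $\C$. In degree zero, $\alpha$ is therefore the map $0 \rightarrow \Z$.
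\end{ex}

\begin{rmk}
For separable nuclear algebras E-theory agrees with KK-theory, so the excision map is a KK-equivalence. This fails in general. An exact square with $D = 0$ is just an extension, and Skandalis \cite{Sk} showed that KK-theory is not half-exact.
\end{rmk}

\section{The proof for K-theory}

For compact Lie groups, it is classical that a sum decomposition of the Lie algebra gives a product decomposition of the identity component; see \cite{On}. The same principle holds for unitary groups, because their metric is invariant on both sides.

\begin{lemma}
\label{4:10}
Let $C = B+D$ be a unital decomposition. Every unitary in $C$ which is connected to $1$ is a product $vw$ of unitaries $v \in B$ and $w \in D$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of these products. The map $(b,d) \mapsto -i\log(e^{ib}e^{id})$, on self-adjoint elements near zero, is continuously differentiable. Its derivative at zero is the surjection $(b,d) \mapsto b+d$. By Graves' theorem \cite{Gr}, the image of such a map contains a neighbourhood of zero. So for some $\epsilon > 0$, $\Omega$ contains all unitaries within $\epsilon$ of $1$. If a unitary $u$ is within $\epsilon$ of $vw \in \Omega$, then $v^{*}uw^{*} = v'w' \in \Omega$, and so $u = (vv')(w'w) \in \Omega$. Hence $\Omega$ is open and closed in the unitary group.
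\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{3:10}]
By Lemma \ref{2:40}, we must show that $K_{*}(N) = 0$ for a decomposition with $B, C, D$ contractible. These hypotheses pass to matrices and suspensions, so it suffices to connect any unitary $u \in 1 + N$ to $1$.

Choose paths of unitaries $v_{t} \in 1+B$ and $w_{t} \in 1+D$ from $1$ to $u$. The loop $v_{t}^{*}w_{t}$ is a unitary in $1 + SC$, and it is connected to $1$ because $SC$ is contractible. By Lemma \ref{4:10}, it equals $a_{t}b_{t}$, for unitaries $a$ and $b$ in the unitizations of $SB$ and $SD$. Their scalar parts are mutually inverse, so we may take both to be $1$. Then $v_{t}a_{t} = w_{t}b_{t}^{*}$ lies in $1+N$ and is a path of unitaries from $1$ to $u$.
\end{proof}

\section{Decompositions of von Neumann algebras}

Throughout this section, $M = P+Q$ is a unital decomposition in which $M \neq 0$ is a von Neumann algebra and $P, Q$ are von Neumann subalgebras. We assume that $M$ is a direct product of algebras with separable preduals, as is the bidual of any separable $C^{*}$-algebra. We write $N = P \cap Q$ and let $Z$ be the centre of $M$. For a non-zero central projection $c$, the decomposition $cM = cP + cQ$ is of the same kind. Let $P_{k} = P$ for $k$ odd and $P_{k} = Q$ for $k$ even.

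\begin{thm}
\label{5:10}
Suppose that $M = P+Q$ has constant $K$, and let $n$ be the integer part of $2K+1$. There are central projections $0 = z_{0} \leq z_{1} \leq \cdots \leq z_{n} = 1$ such that
\[
(z_{k} - z_{k-1})M \subseteq (1 - z_{k-1})P_{k}, \qquad 1 \leq k \leq n.
\]
\end{thm}

The existence of such a chain clearly forces $M = P+Q$, so this characterizes decompositions. The main work is to find the first non-zero step. We call a non-zero central projection $c$ a \emph{leaf} for $P$ if $cM \subseteq P$.

We say two normal functionals on $M_{k}(M)$ are \emph{equivalent} if they have the form $\mu$ and $\mu(u \,\cdot\, u')$, with $u, u'$ unitaries. Let $\Sigma_{P}^{k}$ be the norm closure of the set of normal functionals equivalent to one which vanishes on $M_{k}(P)$. We write $\mu \oplus \nu$ for a block diagonal functional, so that $\Sigma_{P}^{k} \oplus \Sigma_{P}^{l} \subseteq \Sigma_{P}^{k+l}$.

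\begin{lemma}
\label{5:20}
For unitaries $u,u'$ in $M$, we have $M = P + uQu'$. For each $k$ there is $K_{k}$ such that $\Vert \mu \Vert \leq K_{k} \Vert \mu - \nu \Vert$ for all $\mu \in \Sigma_{P}^{k}$ and $\nu \in \Sigma_{Q}^{k}$.
\end{lemma}

\begin{proof}
The unitary group of $M$ is connected, so Lemma \ref{4:10} gives $uQu' = vQv'$ with $v,v'$ unitaries in $P$. Hence $P + uQu' = v(P+Q)v' = M$. For the estimate, we may replace $M$ by $M_{k}(M)$ and suppose $k=1$. We may also suppose that $\mu$ vanishes on $P$ and $\nu$ on $uQu'$. Composing both with $x \mapsto vxv'$, we arrange that they vanish on $P$ and $Q$. Now use \eqref{dual}.
\end{proof}

We first deal with factors. We need two results about factors with separable predual. The first is the theorem of Connes and St{\o}rmer \cite{CS}: in a factor of type III$_{1}$, the unitary orbit of any normal state is norm dense in the normal states. The second is Popa's local quantization (\cite{Po:acta}, A.1.2; see also \cite{Po:ind}, 1.4): if $R_{0} \subseteq R_{1}$ are II$_{1}$ factors with $R_{0}' \cap R_{1} = \C$, $y \in R_{1}$ has trace zero and $\epsilon > 0$, there is a non-zero projection $e \in R_{0}$ with $\Vert eye \Vert_{1} < \epsilon \tau(e)$.

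\begin{prop}
\label{5:30}
If $M$ is a factor, then $P = M$ or $Q = M$.
\end{prop}

\begin{proof}
Suppose that both are proper. We identify $\lambda \in M_{*}$ with $\lambda \oplus 0$ on $M_{2}(M)$ and write $\Sigma_{P}$ for $\Sigma_{P}^{2}$. A partial isometry $v$ is the upper left entry of a unitary in $M_{2}(M)$ whose upper right entry is $1-vv^{*}$. So if $\lambda = \lambda(vv^{*} \,\cdot\,)$, then $\lambda$ is equivalent to $\lambda(v \,\cdot\,)$, and similarly on the right. By polar decomposition, each of $\Sigma_{P}$ and $\Sigma_{Q}$ contains a normal state of $M$. We contradict Lemma \ref{5:20} in each of three cases.

\emph{Case 1: $N$ is properly infinite.} Then the decomposition of $M_{k}(M)$ is isomorphic to that of $M$, so it has the same constant. Let $R_{\infty}$ be the hyperfinite III$_{1}$ factor. By Kaplansky's theorem and weak* compactness, $M \bar{\otimes} R_{\infty} = P \bar{\otimes} R_{\infty} + Q \bar{\otimes} R_{\infty}$. This is a factor of type III$_{1}$, so we may assume that $M$ is. By the Connes--St{\o}rmer theorem, $\Sigma_{P}$ and $\Sigma_{Q}$ both contain every normal state, a contradiction.

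In the remaining cases, there is a non-zero projection $f \in N$ which is finite in $N$.

\emph{Case 2: $f$ is infinite in $M$.} We claim that $f$ is finite in $P$ or in $Q$. If not, there are isometries $v$ of $fPf$ and $w$ of $fQf$ with $f - vv^{*}$ and $f - ww^{*}$ infinite. These projections are equivalent in $M$, so $v = uw$ for a unitary $u$ of $fMf = fPf + fQf$. Factor $u = ab$ by Lemma \ref{4:10}. Then $a^{*}v = bw$ is a non-unitary isometry of $fNf$, which is impossible.

Let $R$ be one of $P, Q$ in which $f$ is finite. It suffices to show that $\Sigma_{R}$ contains every normal state $\phi$ of $M$. As $f$ is equivalent to $1$, we may assume $\phi(f) = 1$. For an isometry $s$ of $fMf$, $\phi$ is equivalent to $\phi(s^{*} \,\cdot\,)$. So we need only choose $s$ for which the restriction of the latter to $fRf$, and hence to $R$, has small norm.

Let $\tau$ be a faithful normal tracial state on $fRf$. Suppose first that $fRf$ has projections $e$, infinite in $M$, with $\tau(e)$ arbitrarily small. Take $ss^{*} = e$. For a contraction $r \in fRf$, we have $|\phi(s^{*}r)|^{2} \leq \phi(r^{*}er)$ and $\tau(r^{*}er) \leq \tau(e)$. As $\phi$ is normal, $\phi(r^{*}er)$ tends to zero with $\tau(e)$, uniformly in $r$. Suppose instead that all projections of small trace are finite in $M$. As $f$ is a finite sum of projections of $fRf$, each minimal or of small trace, some minimal projection $e$ is infinite in $M$. Take isometries $s_{i}$ with orthogonal ranges under $e$. Then $\phi(s_{i}^{*}r) = \phi(s_{i}^{*}er)$ tends to zero. It does so uniformly over contractions $r \in fRf$, because $eRf$ is finite-dimensional.

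\emph{Case 3: $f$ is finite in $M$.} Now $M$ has a faithful normal semifinite trace $\tau$. For a non-zero finite projection $g$, put $\tau_{g} = \tau(g \,\cdot\,)/\tau(g)$. Let $R$ be either of $P,Q$ and let $\epsilon > 0$. It suffices to find a non-zero finite projection $g_{0}$ such that $\dist(\tau_{g},\Sigma_{R}) \leq \epsilon$ whenever $0 \neq g \precsim g_{0}$.

If $R' \cap M$ contains a projection $r \neq 0,1$, take $g_{0} \precsim r, 1-r$. There are then partial isometries $v,w$ with initial projection $g$ and ranges under $r$ and $1-r$. The functional $\tau_{g}(v^{*} \cdot w)$ vanishes on $R$ and is equivalent to $\tau_{g}$.

If $R' \cap M = \C$, then $M$ is of type II, as $R \neq M$. So $fRf \subseteq fMf$ is an inclusion of II$_{1}$ factors with trivial relative commutant. It is proper, since $f$ has central support $1$ in $R$. Choose $x \in fMf$ orthogonal to $fRf$, with $\tau(x^{*}x) = \tau(f)$, and put $y = x^{*}x - f$. Popa's theorem gives $g_{0} \in fRf$ with $\Vert g_{0}yg_{0} \Vert_{1} < \epsilon\tau(g_{0})/2$. Given $g \precsim g_{0}$, choose as many orthogonal projections $e_{i} \leq g_{0}$ in $R$, of trace $\tau(g)$, as possible. Their total trace is at least $\tau(g_{0})/2$, while $\sum_{i} \Vert e_{i}ye_{i} \Vert_{1} \leq \Vert g_{0}yg_{0} \Vert_{1}$. So one of them, $e$, satisfies
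\[
\Vert\, |xe| - e \,\Vert_{1} \leq \Vert eye \Vert_{1} \leq \epsilon \tau(e).
\]
The functional $\tau(ex^{*} \,\cdot\,)/\tau(e)$ vanishes on $R$. It is equivalent to $\tau(|xe| \,\cdot\,)/\tau(e)$, which is within $\epsilon$ of $\tau_{e}$. Finally, $\tau_{e}$ is equivalent to $\tau_{g}$.
\end{proof}

\begin{lemma}
\label{5:40}
At least one of $P \vee Z$ and $Q \vee Z$ has a leaf.
\end{lemma}

\begin{proof}
We may assume that $M$ has separable predual and that $P$ and $Q$ contain $Z$. Disintegrate all three over $Z$. Choose a sequence of contractions in $M$ which is weak* dense in the unit ball of almost every fibre $M_{t}$, and decompose its terms with a uniform bound. By weak* compactness, $M_{t} = P_{t} + Q_{t}$ almost everywhere. By Proposition \ref{5:30}, one of the measurable sets $\{ P_{t} = M_{t} \}$ and $\{ Q_{t} = M_{t} \}$ has positive measure.
\end{proof}

To remove $Z$ from this statement, we use a maximum principle. For a non-zero projection $a$ and self-adjoint $y$, let $m(y,a)$ be the largest point in the spectrum of $aya$ in $aMa$.

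\begin{lemma}
\label{5:50}
There are no non-zero orthogonal projections $a, b \in M$ such that $m(p,a) \leq m(p,b)$ and $m(q,b) \leq m(q,a)$ for all self-adjoint $p \in P$, $q \in Q$.
\end{lemma}

\begin{proof}
Write $a - b = p - q$ with $p,q$ self-adjoint. We would have
\[
m(q,a) + 1 = m(p,a) \leq m(p,b) = m(q,b) - 1 \leq m(q,a) - 1. \qedhere
\]
\end{proof}

For a central projection $c$ of $M$, its \emph{$P$-support} is the smallest projection of $P$ above $c$. This is central in $P$, and an element of $P$ is annihilated by $c$ exactly when it is annihilated by the $P$-support.

\begin{lemma}
\label{5:60}
\begin{enumerate}
\item If $M = P \vee Z$ and $P$ has no leaf, there is a central projection $w$ such that $w$ and $1-w$ both have $P$-support $1$.
\item If $M = P \vee Z = Q \vee Z$, then $P$ or $Q$ has a leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first part, the centre of $P$ lies in $Z$. Let $r \neq 0$ be a central projection of $P$. It is not a leaf, so there is a projection $c \leq r$ in $Z$ which is not in $P$. The $P$-supports of $c$ and $r-c$ then have a non-zero product $r'$, and both $cr'$ and $r' - cr'$ have $P$-support $r'$. A maximal orthogonal family of such $r'$ has sum $1$, and we let $w$ be the sum of the $cr'$.

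For the second part, suppose there are no leaves. Choose $w$ for $P$ and $w'$ for $Q$, as above. In $M_{2}(M)$, the projection $a = w \oplus (1-w)$ satisfies $m(p,a) = m(p,1-a)$ for all self-adjoint $p \in M_{2}(P)$: both are the largest spectral value of $p_{11} \oplus p_{22}$. The same holds for $a' = w' \oplus (1-w')$ and $M_{2}(Q)$. There is a unitary $u \in M_{2}(Z)$ with $a = ua'u^{*}$. This contradicts Lemma \ref{5:50} for the decomposition $M_{2}(M) = M_{2}(P) + uM_{2}(Q)u^{*}$ of Lemma \ref{5:20}.
\end{proof}

We say that a von Neumann subalgebra $R \subseteq M$ is \emph{nowhere onto} if $cR \neq cM$ for every non-zero central projection $c$.

\begin{lemma}
\label{5:70}
The subalgebras $P$ and $Q$ are not both nowhere onto.
\end{lemma}

\begin{proof}
Suppose they are. This is preserved on cutting by a central projection. By Lemma \ref{5:40} and symmetry, we may assume that $M$ has separable predual and $M = Q \vee Z$. Then $P \vee Z$ has no leaf $c$, by part 2 of Lemma \ref{5:60} applied to $cM$. Part 1 gives central projections $w_{1} + w_{2} = 1$, each with $Q$-support $1$. Let
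\[
Q^{(i)} = \{ q \in Q \mid w_{i}q \in P \vee Z \}, \qquad i = 1,2.
\]
These are von Neumann subalgebras of $Q$ containing its centre. Given $q \in Q$, write $w_{1}q = p + q'$. Then $w_{2}q' = -w_{2}p$ and $w_{1}(q - q') = w_{1}p$, and so $Q = Q^{(1)} + Q^{(2)}$. By Lemma \ref{5:40} for this decomposition, $rQ \subseteq Q^{(i)}$ for some $i$ and some non-zero central projection $r$ of $Q$. Now $rw_{i} \neq 0$ is in $Z$ and $rw_{i}M = rw_{i}(Q \vee Z) \subseteq P \vee Z$, a contradiction.
\end{proof}

\begin{prop}
\label{5:80}
At least one of $P$ and $Q$ has a leaf.
\end{prop}

\begin{proof}
Suppose not. We regard functionals on a central summand as functionals on $M$. Call a non-zero central projection $c$ \emph{$P$-deficient} if there are $k \geq 1$ and a unital, nowhere onto $R \subseteq cM$ with the following property: for each $\lambda \in (cM)_{*}$ vanishing on $R$, there is $\kappa \in \Sigma_{Q}^{k}$ with $\lambda \oplus \kappa \in \Sigma_{P}^{k+1}$. We define $Q$-deficient symmetrically. Both notions pass to non-zero central subprojections. We make three observations, each of which also holds with $P$ and $Q$ exchanged.

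(a) Let $1 - \ell_{P}$ be the supremum of the central projections $c$ with $cP = cM$. If $\ell_{P} \neq 0$, it is $P$-deficient: take $R = \ell_{P}P$ and $\kappa = 0$.

(b) No $c$ is both $P$-deficient and $Q$-deficient. Suppose that $R,k$ and $R_{1},k_{1}$ witness the two properties. Let $\lambda, \lambda_{1}$ vanish on $R, R_{1}$, and take corresponding $\kappa, \kappa_{1}$. With $l = k + k_{1} + 1$, we have $\lambda \oplus \kappa \oplus \kappa_{1} \in \Sigma_{P}^{l}$ and $\lambda_{1} \oplus \kappa \oplus \kappa_{1} \in \Sigma_{Q}^{l}$. So $\Vert \lambda \Vert \leq K_{l} \Vert \lambda - \lambda_{1} \Vert$. For $x \in cM$, the functional $\lambda - \lambda_{1} \mapsto \lambda(x)$ is therefore well-defined and bounded. Extend it to an element $y$ of $cM$. Then $y \in R_{1}$ and $x - y \in R$. Thus $cM = R + R_{1}$, contrary to Lemma \ref{5:70}.

(c) Let $c,d$ be orthogonal central projections with the same $Q$-support, with $cQ = cM$ and $dQ = dM$. If $c$ is $P$-deficient, then $d$ is $Q$-deficient. Indeed, $\vartheta(cq) = dq$ defines an isomorphism $cM \rightarrow dM$, and $\vartheta(R)$ is nowhere onto. If $\lambda'$ vanishes on $\vartheta(R)$, then $\lambda = \lambda' \circ \vartheta$ vanishes on $R$ and $\lambda' - \lambda$ vanishes on $Q$. Choose $\kappa$ for $\lambda$ and put $\kappa' = \lambda \oplus \kappa \in \Sigma_{P}^{k+1}$. As $c$ and $d$ are central and orthogonal, $\lambda' \oplus \kappa'$ is equivalent to $(\lambda' - \lambda) \oplus 0 \oplus \kappa$, which lies in $\Sigma_{Q}^{k+2}$.

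Let $b$ be the supremum of the $P$-deficient projections and $a$ that of the $Q$-deficient ones. By (b), $ab = 0$. They are not both zero, by (a) and part 2 of Lemma \ref{5:60}.

We write a bar for $Q$-supports and claim that $b \leq \bar{a}$. Put $r = 1 - \bar{a}$. By (a), $r \leq 1 - \ell_{Q}$. Hence any central projection of $Q$ under $r$ is central in $M$. If $rb \neq 0$, we can choose a $P$-deficient $c \leq r$ with $cQ = cM$. As $c$ is not a leaf, $c \neq \bar{c}$. Choose a non-zero central $d \leq \bar{c} - c$ with $dQ = dM$. Then $c\bar{d}$ and $d$ have the same $Q$-support, and (c) gives $d \leq a$. But $d \leq \bar{c} \leq r$. This contradiction proves the claim.

Symmetrically, $a$ lies under the $P$-support of $b$. So $a$ and $b$ are both non-zero, and $qa \mapsto qb$ and $pb \mapsto pa$ are well-defined unital $*$-homomorphisms. This contradicts Lemma \ref{5:50}.
\end{proof}

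\begin{proof}[Proof of Theorem \ref{5:10}]
For all $k \geq 1$, let $e_{k}$ be the largest central projection with $e_{k}M \subseteq (1 - z_{k-1})P_{k}$, and let $z_{k} = z_{k-1} + e_{k}$. Then $(1 - z_{k})P_{k}$ has no leaf in $(1-z_{k})M$. By Proposition \ref{5:80}, it suffices to prove $e_{n+1} = 0$.

As $e_{k}M$ is a weak* closed ideal in a normal quotient of $P_{k}$, there is a central projection $r_{k}$ of $P_{k}$ such that multiplication by $1 - z_{k-1}$ maps $r_{k}P_{k}$ isomorphically onto $e_{k}M$. Let $\rho_{k}$ be the inverse, so that $\rho_{k}(e_{k}p) = r_{k}p$ for $p \in P_{k}$. For $k \geq 3$, the homomorphism $x \mapsto e_{k-1}\rho_{k}(x)$ is injective. Indeed, $x = (1 - z_{k-2})\rho_{k}(x)$ on its kernel, and $(1 - z_{k-2})P_{k-2}$ has no leaf. So for each state $\phi_{k}$ of $e_{k}M$, there is a state $\phi_{k-1}$ of $e_{k-1}M$ with $\phi_{k-1} \circ \rho_{k} = \phi_{k}$. Both take the value $1$ at $r_{k}$, and hence they agree on $P_{k}$.

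If $e_{n+1} \neq 0$, we obtain in this way states $\phi_{n+1}, \ldots, \phi_{2}$. The functional $\mu = \sum_{k} (-1)^{k}\phi_{k}$ has norm $n$. On $P$ and on $Q$ its terms cancel in consecutive pairs, except that each of the two end terms survives on one of the algebras. So \eqref{dual} gives $n \leq 2K$, which is false.
\end{proof}

We will use the theorem in the following form. For a forest, the projection $o$ orients the edges away from a root, and $\theta_{P}, \theta_{Q}$ copy the value on each edge to its outer vertex.

\begin{cor}
\label{5:90}
There are a central projection $o$ and $*$-homomorphisms $\theta_{P} : M \rightarrow P$ and $\theta_{Q} : M \rightarrow Q$ with the following properties.
\begin{enumerate}
\item They are bimodule maps over $P$ and $Q$, respectively. Also, $o\theta_{P}(x) = ox$ and $(1-o)\theta_{Q}(x) = (1-o)x$ for $x \in M$.
\item Any alternating composition of $n+1$ of them is zero.
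\item There are $N$-bimodule maps $\eta_{P} : M \rightarrow P$ and $\eta_{Q} : M \rightarrow Q$, with completely bounded norms at most $n$, whose sum is the identity.
\item Let $g_{P} = 1 - \theta_{P}(1)$. There is a completely positive map $\omega_{P} : P \rightarrow N$ with $g_{P}\omega_{P}(p) = g_{P}p$ for $p \in P$. The same holds for $Q$.
\end{enumerate}
\end{cor}

\begin{proof}
In the notation of the last proof, $e_{k} \leq r_{k} \leq z_{k}$. If $j < k$ have the same parity, then $r_{j}r_{k} \in r_{k}P_{k}$ is annihilated by $1 - z_{k-1}$, so it is zero. Put $o = \sum_{k \text{ odd}} e_{k}$ and $\theta_{P}(x) = \sum_{k \text{ odd}} \rho_{k}(e_{k}x)$, and define $\theta_{Q}$ using even $k$. The first part follows. The second holds because $\theta_{P}$ maps $z_{k}M$ into itself, and into $z_{k-1}M$ when $k$ is even, and likewise for $\theta_{Q}$ with $k$ odd.

The map $\Lambda = \theta_{P} + \theta_{Q} - \mathrm{id} = (1-o)\theta_{P} + o\theta_{Q}$ is a $*$-homomorphism and an $N$-bimodule map. It sends $z_{k}M$ into $z_{k-1}M$, so $\Lambda^{n} = 0$. For the third part, take $\eta_{P} = \theta_{P}(\mathrm{id} + \Lambda)^{-1}$ and $\eta_{Q} = \theta_{Q}(\mathrm{id} + \Lambda)^{-1}$.

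Finally, let $y = \omega_{P}(p) = \sum_{j \geq 0} \Lambda^{j}(g_{P}p)$, so that $y = g_{P}p + \Lambda(y)$. As $og_{P} = 0$, we have $oy = o\theta_{Q}(y)$. With the first part, this gives $y = \theta_{Q}(y)$, and then $y = g_{P}p + \theta_{P}(y)$. So $y \in N$ and $g_{P}y = g_{P}p$.
\end{proof}

\section{The proof for E-theory}

By Lemma \ref{2:40}, we are given a separable decomposition with $B, C, D$ contractible, and must show that $N$ is zero in E-theory. We will express KK-groups as K-groups by Paschke duality, and prune the resulting algebras until the result of section 4 applies.

We start by improving the decomposition. Let $\KK$ be the compact operators on $\ell^{2}$. By part 3 of Corollary \ref{5:90} for $\widetilde{C}^{**}$, and \eqref{dual}, the decompositions of the $M_{k}(\widetilde{C})$ have a common constant. So $\widetilde{C} \otimes \KK = \widetilde{B} \otimes \KK + \widetilde{D} \otimes \KK$ and, subtracting scalar parts, $C \otimes \KK = B \otimes \KK + D \otimes \KK$. Represent the Cuntz algebra $\mathcal{O}_{2}$ unitally on $\ell^{2}$ and replace each of the four algebras $X$ by $X \otimes \KK + 1 \otimes \mathcal{O}_{2}$. This is a split extension of the KK-contractible algebra $\mathcal{O}_{2}$ by $X \otimes \KK$, so it is KK-equivalent to $X$.

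Thus we may assume that our decomposition is separable and unital, that $B,C,D$ are KK-contractible, and that $N$ contains isometries $s_{1}, s_{2}, \ldots$ with orthogonal ranges. Fix a constant $K$ for it, let $n$ be as in Theorem \ref{5:10}, and let $F$ be a fixed copy of $N$. Every decomposition below contains this one unitally and has constant $K$. The letters $X, Y, W$ stand for any of its four algebras.

\begin{defn}
\label{6:10}
For each decomposition, let $\cL_{0}$ be the set of completely positive maps $F \rightarrow C$. A \emph{class} is a rule, assigning a subset of $\cL_{0}$ to each decomposition, which is obtained from $\cL_{0}$ by finitely many of the operations
\[
\cE|X = \{ \psi \in \cE \mid \psi(F) \subseteq X \}, \qquad
X \cdot \cE = \{ x^{*}\psi x \mid x \in X,\ \psi \in \cE \}.
\]
\end{defn}

By induction, a class is closed under conjugation by elements of $N$ and under finite \emph{direct sums} $\sum_{i} s_{i}\psi_{i}s_{i}^{*}$. It is therefore a convex cone. In the same way, if it contains $\psi$, it contains $\sum_{i,j} s_{i}\psi(f_{i}^{*} \cdot f_{j})s_{j}^{*}$ for any $f_{1}, \ldots, f_{l} \in F$.

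Let $X_{k} = B$ for $k$ odd and $X_{k} = D$ for $k$ even. We define classes $\cN = \cL_{0}|N$, $\cK_{0} = \cL_{0}|X_{0}$ and
\[
\cK_{k} = \cL_{k-1}|X_{k}, \qquad \cL_{k} = C \cdot \cK_{k}, \qquad k \geq 1.
\]
It is immediate that $\cL_{k+1} \subseteq \cL_{k}$ and that $X_{k} \cdot \cN \subseteq \cK_{k+2} \subseteq \cK_{k} = X_{k} \cdot \cK_{k}$.

In the bidual of a separable decomposition, we apply Corollary \ref{5:90} with $P = B^{**}$ and $Q = D^{**}$. We write $(\theta_{k}, o_{k}, g_{k}, \omega_{k})$ for $(\theta_{P}, o, g_{P}, \omega_{P})$ when $k$ is odd, and for $(\theta_{Q}, 1-o, g_{Q}, \omega_{Q})$ when $k$ is even.

\begin{lemma}
\label{6:20}
In the bidual of a separable decomposition, the following hold.
\begin{enumerate}
\item If $\psi \in \cL_{k}$, then $\theta_{k+1}\psi \in \cK_{k+1}$ and $o_{k+1}\psi \in \cL_{k+1}$. If $\psi \in \cL_{0}$, then $o_{0}\psi \in C \cdot \cK_{0}$.
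\item If $\psi \in \cK_{k}$, then $g_{k}\psi \in X_{k} \cdot \cN$.
\item If $k \geq n+2$, then $\cK_{k} = X_{k} \cdot \cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction that $\cL_{k}$ is invariant under $\theta_{P}$ and $\theta_{Q}$. As these are homomorphisms, it suffices to consider $\psi \in \cK_{k}$, $k \geq 1$. First, $\theta_{k}\psi = \theta_{k}(1)\psi \in \cL_{k}$. Next let $\chi = \theta_{k+1}\psi$. By induction, $\theta_{k}\chi$ lies in $\cL_{k-1}$, hence in $\cK_{k}$. So $\chi = o_{k+1}\psi + o_{k}\theta_{k}\chi$ is in $\cL_{k}$. The first part follows, since $o_{j}\psi = o_{j}\theta_{j}\psi$ for all $j$. The second holds because $g_{k}\psi = g_{k}(\omega_{k}\psi)g_{k}$.

For the third, let $\psi_{k} \in \cK_{k}$ and write $\psi_{j} = c_{j}^{*}\psi_{j-1}c_{j}$ with $\psi_{j-1} \in \cK_{j-1}$, for $2 \leq j \leq k$. Let $T_{j} = \theta_{k}\theta_{k-1}\cdots\theta_{j+1}$, with $T_{k}$ the identity. These are $N$-bimodule maps and homomorphisms. From $\psi_{j} = g_{j}\psi_{j} + \theta_{j}\psi_{j}$, we get
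\[
T_{j}\psi_{j} = T_{j}(g_{j}) (\omega_{j}\psi_{j}) T_{j}(g_{j}) + T_{j-1}(c_{j})^{*} (T_{j-1}\psi_{j-1}) T_{j-1}(c_{j}).
\]
Here $T_{j}(g_{j})$ and $T_{j-1}(c_{j})$ lie in $X_{k}^{**}$, and $T_{1} = 0$. By induction on $j$, each $T_{j}\psi_{j}$ is in $X_{k} \cdot \cN$.
\end{proof}

The next result takes us from the bidual to the asymptotic algebra. It elaborates on the convexity argument behind quasicentral approximate units \cite{Ar}.

\begin{lemma}
\label{6:30}
Let $C = B+D$ be separable, and let $G$ be a separable $C^{*}$-algebra with $C \subseteq G \subseteq C^{**}$. For $i \geq 1$, let $\psi_{i} : F \rightarrow G$ belong to a class $\cE_{i}$ in the bidual decomposition. There is a unital completely positive $C$-bimodule map $\Upsilon : G \rightarrow \As C$ such that $\Upsilon(G \cap X^{**}) \subseteq \As X$ for each $X$, and each $\Upsilon\psi_{i}$ belongs to $\cE_{i}$ in the decomposition of $\As C$.
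\end{lemma}

\begin{proof}
Choose countable dense unital $*$-subalgebras over $\mathbb{Q}(i)$, $F_{0} \subseteq F$ and $G_{0} \subseteq G$. We arrange that $G_{0}$ contains each $\psi_{i}(F_{0})$ and meets $C$ and each $G \cap X^{**}$ densely. Let $V$ be the space of all functions from $F_{0}$, or from $G_{0}$, to $C$, with the product topology. Its bidual consists of the functions to $C^{**}$. A bar will denote weak* closure in a bidual. We use the following principle repeatedly.

$(*)$ \emph{Let $L$ be a continuous linear map from $V$ to a Banach space, and let $S, S'$ be convex sets in these two spaces. If $v \in \overline{S}$ and $L^{**}v \in \overline{S'}$, then $v$ is in the weak* closure of the convex set $\{ w \in S \mid \dist(Lw,S') < \epsilon \}$, for any $\epsilon > 0$.}

Indeed, for a convex weak* neighbourhood $U$ of $v$, the convex set $L(U \cap S) - S'$ has zero in its weak closure, and hence in its norm closure.

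A function on $F_{0}$ or $G_{0}$ extends to a completely positive contraction if it satisfies countably many conditions: linearity, $\Vert \psi(f) \Vert \leq \Vert f \Vert$, and positivity of the matrices $(\psi(f_{i}^{*}f_{j}))$. Each has the form $L\psi \in S'$. We enumerate these conditions, and also the elements of $F_{0}$.

Fix $i$. After scaling $\psi_{i}$, its membership in $\cE_{i}$ is witnessed by a completely positive contraction $\psi^{0}$ and contractions $x_{j} \in W_{j}^{**}$, $1 \leq j \leq l$, such that $\psi^{0}$ and the maps $\psi^{j} = x_{j}^{*}\psi^{j-1}x_{j}$ take values in algebras $Y_{j}^{**}$, and $\psi^{l} = \psi_{i}$. Here the $W_{j}$ and $Y_{j}$ are prescribed by the class, and we may assume $l \geq 1$.

Let $S_{m}^{j}$ be the set of functions $\phi^{j}$ arising in the same way from a function $\phi^{0} : F_{0} \rightarrow C$ and contractions in $W_{1}, \ldots, W_{j}$, subject to two requirements. The function $\phi^{0}$ satisfies the first $m$ conditions to within $1/m$, and $\dist(\phi^{h}(f),Y_{h}) < 1/m$ for $h \leq j$ and the first $m$ elements $f$ of $F_{0}$. This set is closed under direct sums.

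We claim that $S_{m}^{j}$ is convex and that $\psi^{j} \in \overline{S_{m}^{j}}$. For $j = 0$ this follows from $(*)$. For $j \geq 1$, consider the set of all $x^{*}\phi x$, with $\phi \in S_{m}^{j-1}$ and $x$ a contraction in $W_{j}$. It is convex, since $\sum_{h} t_{h}y_{h}^{*}\phi_{h}y_{h}$ is the direct sum of the $\phi_{h}$ conjugated by $\sum_{h} t_{h}^{1/2}s_{h}y_{h}$. Its closure contains $x^{*}\psi^{j-1}x$ for each such $x$, and so it contains $\psi^{j}$ by Kaplansky's theorem. Now $(*)$ imposes the conditions involving $Y_{j}$, proving the claim.

Apply $(*)$ to the inclusion $G_{0} \rightarrow C^{**}$. We obtain functions $\Upsilon_{m} : G_{0} \rightarrow C$ which, as $m \rightarrow \infty$, asymptotically satisfy the conditions for a completely positive contraction, fix $G_{0} \cap C$ and map $G_{0} \cap X^{**}$ into $X$. We can also require, for each $i \leq m$, that $\Upsilon_{m}\psi_{i}$ be within $1/m$ of an element $\phi_{m}^{l}$ of the corresponding set $S_{m}^{l}$, on the first $m$ elements of $F_{0}$.

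Let $(\zeta_{m})$ be the piecewise linear partition of unity on $[1,\infty)$ with $\zeta_{m}(m) = 1$, and define $\Upsilon$ by $\sum_{m} \zeta_{m}\Upsilon_{m}$. It extends to a completely positive contraction $G \rightarrow \As C$ which respects the subalgebras and fixes $C$. In particular, it is a $C$-bimodule map.

It remains to provide witnesses for $\Upsilon\psi_{i}$. Let $\phi_{m}^{0}$ and $x_{j,m}$ be those of $\phi_{m}^{l}$, taken to be zero for $m < i$. Choose continuous $0 \leq \chi_{m} \leq 1$, supported in $[m-2,m+2]$ and equal to $1$ on the support of $\zeta_{m}$. Then
\[
\sum_{m} \chi_{m} s_{m}\phi_{m}^{0}s_{m}^{*}, \qquad
\sum_{m} \chi_{m} s_{m}x_{j,m}s_{m}^{*} \ \ (j < l), \qquad
\sum_{m} \zeta_{m}^{1/2} s_{m}x_{l,m}
\]
define a completely positive map into $\As C$ and elements of the $\As W_{j}$. For $j<l$, the $j$th conjugate is $\sum_{m} \chi_{m}^{2j+1}s_{m}\phi_{m}^{j}s_{m}^{*}$, which has values in $\As Y_{j}$. The last is $\sum_{m} \zeta_{m}\phi_{m}^{l}$, which is $\Upsilon\psi_{i}$.
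\end{proof}

We now recall Paschke duality. For a unital $C^{*}$-algebra $A$, let $\MM(A)$ be the multiplier algebra of $A \otimes \KK$, viewed as infinite matrices over $A$. An element of $A$ is identified with a constant diagonal matrix, and $\equiv$ denotes equality modulo $A \otimes \KK$. A \emph{representation over $A$} is a $*$-homomorphism $\pi : F \rightarrow \MM(A)$, not necessarily unital. Let
\[
\Hom_{A}(\pi,\sigma) = \{ x \in \MM(A) \mid x\pi(f) \equiv \sigma(f)x \text{ for all } f \in F \}
\]
and $\End_{A}(\pi) = \Hom_{A}(\pi,\pi)$. Let $\cP(A)$ be the $C^{*}$-completion of the finite matrices, indexed by all representations, with entries in these spaces. The unit of $\End_{A}(\pi)$ is a projection $1_{\pi} \in \cP(A)$. A finite matrix may always be viewed as an element of a single $\End_{A}(\pi)$, by taking a direct sum. Note that $\cP(A)$ is the inductive limit of the $\cP(A_{0})$, over separable unital subalgebras $A_{0} \subseteq A$.

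The elements $x$ with $x\pi(f) \equiv 0$ for all $f$ span the ideal $\mathcal{I}$ generated by the projection $1_{0}$ of the zero representation. It has $\MM(A)$ as a full corner, so its K-theory vanishes. For separable $A$, we need two facts.

First, there is a natural isomorphism $K_{1}(\cP(A)) \cong KK(F,A)$. Indeed, Thomsen \cite{Th} shows that there is an absorbing representation $\pi$, and that sending a unitary $u$ to the Kasparov cycle $(\pi,\pi,u)$ is an isomorphism from $K_{1}(1_{\pi}(\cP(A)/\mathcal{I})1_{\pi})$ to $KK(F,A)$. Absorption makes $1_{\pi}$ a full projection.

Second, $K_{0}(\cP(A)) = 0$ if $KK^{1}(F,A) = 0$. A projection $x$ in $\End_{A}(\pi)$, modulo $\mathcal{I}$, defines an invertible extension $x\pi$. Its class vanishes, so $x\pi \oplus \sigma$ is unitarily equivalent to $\sigma'$ modulo $A \otimes \KK$, for some representations $\sigma, \sigma'$. Thus $[x] + [1_{\sigma}] = [1_{\sigma'}]$, and the last two classes are zero, as one sees by adding infinitely many copies of the representation.

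For a completely positive map $\Psi : F \rightarrow \MM(C)$, put $\Psi^{[m]} = \sum_{i,j \leq m} s_{i}\Psi_{ij}s_{j}^{*}$. We say that $\Psi$ is \emph{of class} $\cE$ if each $\Psi^{[m]}$ is a pointwise norm limit of members of $\cE$. This is preserved by direct sums. If $\Psi$ is of class $\cE$ and $y \in \MM(C)$, then $y^{*}\Psi y$ is of class $C \cdot \cE$, since the columns of $y$ converge in norm. The following is a form of the absorption argument of Voiculescu and Kasparov \cite{Kas}.

\begin{lemma}
\label{6:40}
Let $Y \subseteq X$, and let $\cE$ be a class of $Y$-valued maps with $Y \cdot \cE = \cE$. Let $\pi$ be a representation over $X$ and $0 \leq a \in \End_{X}(\pi)$. Suppose that $\Psi(f) \equiv a\pi(f)$ for all $f$, where $\Psi$ is of class $X \cdot \cE$. Then $a$ lies in the ideal of $\cP(X)$ generated by the $1_{\sigma}$ with $\sigma$ of class $\cE$.
\end{lemma}

\begin{proof}
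Let $F_{0}$ be a countable dense subset of $F$ containing $1$. A quasicentral approximate unit gives finite, positive, scalar matrices $e_{m}$ with $\sum_{m} e_{m}^{2} = 1$ and $\sum_{m} \Vert [e_{m},\Psi(f)] \Vert < \infty$ for $f \in F_{0}$. Then $\Psi(f) \equiv \sum_{m} e_{m}\Psi(f)e_{m}$. For large $l$, the map $e_{m}\Psi e_{m}$ is $\Psi^{[l]}$ conjugated by the row $(s_{1}, \ldots, s_{l}, 0, \ldots)e_{m}$. So there are $\psi_{m} \in \cE$ and finite rows $w_{m}$ over $X$ with
\[
\sum_{m} \Vert w_{m}^{*}\psi_{m}(f)w_{m} - e_{m}\Psi(f)e_{m} \Vert < \infty, \qquad f \in F_{0}.
\]

Write $\psi_{m}(f) = \langle \xi_{m}, \sigma_{m}(f)\xi_{m} \rangle$, with $\sigma_{m}$ the unital Stinespring representation on a Hilbert $Y$-module. Let $\sigma$ be the direct sum of the $\sigma_{m}$ and the zero representation on $\ell^{2} \otimes Y$. By the stabilization theorem, it is a representation over $Y$. Its vector coefficients, which include the $\sigma^{[l]}$, are limits of sums of maps $\sum_{i,j} y_{i}^{*}\psi_{m}(f_{i}^{*} \cdot f_{j})y_{j}$. So $\sigma$ is of class $\cE$.

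The displayed estimate for $f = 1$ shows that $v = \sum_{m} \xi_{m}w_{m}$ defines an element of $\MM(X)$. It satisfies $\sigma(1)v = v$ and $v^{*}\sigma(f)v \equiv a\pi(f)$. Expanding $(\sigma(f)v - v\pi(f))^{*}(\sigma(f)v - v\pi(f))$ shows that $v \in \Hom_{X}(\pi,\sigma)$. Finally, $a - v^{*}v \in \mathcal{I}$, and the zero representation is of class $\cE$.
\end{proof}

Returning to our original decomposition, we call the decomposition of $\As^{l}C$ the \emph{level} $l$. Each level is included in the next as constant functions. Let
\[
\cP_{X} = \varinjlim_{l} \cP(\As^{l}X).
\]
From now on, a representation is `over $X$', or `of class $\cE$', if it is so at some level.

We will repeat the following procedure, which we call \emph{moving up}. Suppose we have countably many matrices and maps at one level, the maps being of given classes. By Lemma \ref{2:30}, their entries, together with countably many approximants and witnesses for their classes, lie in a separable decomposition $C_{0} = B_{0} + D_{0}$ with constant $K$. Apply Corollary \ref{5:90} to its bidual. Then apply Lemma \ref{6:30}, with $G$ generated by $C_{0}$, $o$ and the images of $C_{0}$ under $\theta_{P}, \theta_{Q}, \eta_{P}, \eta_{Q}$. The map $\Upsilon$ takes values in the next level, and we choose it to preserve the conclusions of Lemma \ref{6:20} for all of the approximants. The maps $\Upsilon\theta_{k}$, $\Upsilon\eta_{P}$ and $\Upsilon\eta_{Q}$ are completely bounded, so they act entrywise on $\MM(C_{0})$. There they preserve $\equiv$, and are bimodule maps over the corresponding multiplier algebras.

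\begin{prop}
\label{6:50}
The map $\cP_{N} \rightarrow \Cyl(\cP_{B},\cP_{C},\cP_{D})$ is a K-equivalence.
\end{prop}

\begin{proof}
Let $I_{k}$ be the ideal of $\cP_{X_{k}}$ generated by the $1_{\pi}$ with $\pi$ of class $\cK_{k}$, and let $J_{k}$ be the ideal of $\cP_{C}$ generated by those of class $\cL_{k}$. Then $I_{0} = \cP_{D}$, $I_{1} = \cP_{B}$ and $J_{0} = \cP_{C}$. Also, $I_{k} \subseteq J_{k}$, $J_{k+1} \subseteq J_{k}$ and $I_{k+2} \subseteq I_{k} \cap J_{k+1}$. We claim that
\begin{equation}
\label{step}
I_{k}/I_{k+2} \rightarrow J_{k}/J_{k+1}
\end{equation}
is a K-equivalence for each $k \geq 0$. In each of these algebras, consider the corner indexed by the representations of class $\cK_{k}$. The first corner is full by definition. We show that the second is full, and that \eqref{step} is an isomorphism between them.

\emph{Fullness.} For $k \geq 1$ this is Lemma \ref{6:40} with $a = 1_{\pi}$. For $k = 0$, let $\pi$ be any representation over $C$ and move up. The elements $\Upsilon(o_{0})$ and $\Upsilon(o_{1})$ commute with $\pi$ and sum to $1_{\pi}$. By part 1 of Lemma \ref{6:20}, $\Upsilon(o_{0})\pi$ is of class $C \cdot \cK_{0}$ and $\Upsilon(o_{1})\pi$ is of class $\cL_{1}$. Apply Lemma \ref{6:40} to each.

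\emph{Surjectivity.} Let $\pi$ be of class $\cK_{k}$ and let $0 \leq x \leq 1$ be in $\End_{C}(\pi)$. Move up, and put $\Theta = \Upsilon\theta_{k}$ and $h = \Upsilon(o_{k+1})$. The bimodule property gives $\Theta(x) \in \End_{X_{k}}(\pi)$. As $o_{k}\theta_{k}(x) = o_{k}x$, we have $-o_{k+1} \leq x - \theta_{k}(x) \leq o_{k+1}$, and so
\[
-h \leq x - \Theta(x) \leq h.
\]
By part 1 of Lemma \ref{6:20}, $h\pi$ is of class $\cL_{k+1}$. By Lemma \ref{6:40}, $h \in \End_{C}(\pi)$ lies in $J_{k+1}$, and hence so does $x - \Theta(x)$.

\emph{Injectivity.} Take a positive element of the corner of $I_{k}$ which lies in $J_{k+1}$, and $\epsilon > 0$. It is within $\epsilon$ of some $b \in \End_{X_{k}}(\pi)$, with $\pi$ of class $\cK_{k}$. By the definition of $J_{k+1}$, there are $\sigma$ of class $\cL_{k+1}$ and $y \in \Hom_{C}(\pi,\sigma)$ with $\Vert b - y^{*}y \Vert < 2\epsilon$. Move up, including the map $y^{*}\sigma y$ of class $\cL_{k+1}$, and put $\Theta = \Upsilon\theta_{k}$. Then
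\[
b = \Upsilon(g_{k})b + \Theta(y^{*}y) + \Theta(b - y^{*}y).
\]
By part 2 of Lemma \ref{6:20}, $\Upsilon(g_{k})\pi$ is of class $\cK_{k+2}$. By part 1, so is $\Theta(y^{*}\sigma y)$, and $\Theta(y^{*}\sigma(f)y) \equiv \Theta(y^{*}y)\pi(f)$. By Lemma \ref{6:40}, the first two terms lie in $I_{k+2}$. The third has norm less than $2\epsilon$. As $\epsilon$ was arbitrary, our element lies in $I_{k+2}$. This proves the claim.

Let $\Gamma_{k} \subseteq \Cyl(\cP_{B},\cP_{C},\cP_{D})$ consist of the paths in $J_{k}$ whose end in $\cP_{X_{k}}$ lies in $I_{k}$ and whose other end lies in $I_{k+1}$. Then $\Gamma_{0}$ is the whole cylinder, $\Gamma_{k+1}$ is an ideal in $\Gamma_{k}$, and the quotient is the cone of \eqref{step}. So each inclusion $\Gamma_{k} \subseteq \Gamma_{0}$ is a K-equivalence.

Now take $k = n+2$, and let $\cP_{X}'$ be the corner of $\cP_{X}$ indexed by the representations over $N$. By moving up and part 3 of Lemma \ref{6:20}, a representation of class $\cK_{j}$, $j \geq k$, is of class $X_{j} \cdot \cN$. By Lemma \ref{6:40}, the algebras $\cP_{X_{k}}'$, $\cP_{X_{k+1}}'$ and $\cP_{C}'$ are full corners in $I_{k}$, $I_{k+1}$ and $J_{k}$. So $\Cyl(\cP_{B}',\cP_{C}',\cP_{D}') \subseteq \Gamma_{k}$ is a K-equivalence.

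Finally, let $\pi$ be over $N$ and $x \in \End_{C}(\pi)$. Moving up gives
\[
x = \Upsilon\eta_{P}(x) + \Upsilon\eta_{Q}(x),
\]
with terms in $\End_{B}(\pi)$ and $\End_{D}(\pi)$ of norm at most $n\Vert x \Vert$. Hence $\cP_{C}' = \cP_{B}' + \cP_{D}'$. If $b \in \End_{B}(\pi)$ and $d \in \End_{D}(\pi)$, then
\[
b - \Upsilon\eta_{P}(b-d) = d + \Upsilon\eta_{Q}(b-d)
\]
lies in $\End_{N}(\pi)$ and is within $n\Vert b-d \Vert$ of $b$. Hence $\cP_{B}' \cap \cP_{D}' = \cP_{N}$. By the first part of Theorem \ref{3:10}, $\cP_{N} \rightarrow \Cyl(\cP_{B}',\cP_{C}',\cP_{D}')$ is a K-equivalence.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{3:10}]
Since $B, C, D$ are KK-contractible, the algebras $\cP(B), \cP(C), \cP(D)$ have zero K-theory, and so does their cylinder. The map $\cP(N) \rightarrow \Cyl(\cP_{B},\cP_{C},\cP_{D})$ factors through that cylinder. By Proposition \ref{6:50}, the map $K_{1}(\cP(N)) \rightarrow K_{1}(\cP_{N})$ is therefore zero.

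Apply this to the class of the identity in $KK(F,N) \cong K_{1}(\cP(N))$. By continuity of K-theory, there are $l \geq 0$ and a separable algebra $N \subseteq N' \subseteq \As^{l}N$ such that the inclusion $N \rightarrow N'$ is zero in KK-theory, and hence in E-theory. If $l \geq 1$, then $N' \subseteq \As N''$ for some separable $N \subseteq N'' \subseteq \As^{l-1}N$. This inclusion is an asymptotic morphism from $N'$ to $N''$ whose restriction to $N$ is the inclusion $N \rightarrow N''$. So the latter is zero in E-theory too. After $l$ such steps, we find that the identity of $N$ is zero in $E(N,N)$.
\end{proof}

\end{document}
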